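\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Par}{\mathfrak{P}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\MS}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Exponential Sample Complexity of Maximum Likelihood\\ for Causal Invertible VARMA Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reparameterization makes it possible to search for the maximum of the exact Gaussian likelihood of a vector autoregressive moving average (VARMA) model over the whole causal invertible region. We determine how long a series the resulting estimator needs. For $m\ge2$, the likelihood of an $m$-variate VARMA$(p,q)$ model is bounded for almost every sample of length $n$ if $n\ge(m+1)\{p+(m-1)q\}+m$, and it is unbounded for almost every shorter sample.

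A bounded likelihood is far from enough. Suppose that a VARMA$(p,p)$ model is fitted to white noise, or to any well conditioned process that uses at most half of the $mp$ available states. We prove that, for every sample size between $Cpm^2$ and $e^{cmp}$, with high probability every approximate maximizer of the likelihood has mean squared forecast error and Kullback--Leibler risk at least $e^{cmp}$. This holds in every dimension, including scalar ARMA models. For the Kullback--Leibler risk the exponent is sharp up to a factor $\log(mp)$. In contrast, a penalty on the extreme eigenvalues of the covariance matrix gives a causal invertible estimator that needs only about $pm^2$ observations, up to a logarithm.

\medskip
\noindent{\bf keywords}: Constrained estimation; Exact likelihood; Block Toeplitz matrix; Maximum likelihood threshold; Curse of dimensionality
\end{abstract}

\section{Introduction}

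This article asks how many observations are needed to fit a causal invertible VARMA model by exact maximum likelihood. One expects the answer to be governed by the number of parameters. We show that it is exponential in the product of the dimension and the order, even when the data are Gaussian white noise and the model is correct. We also show that the exponential cost is avoidable, so that it is a defect of the estimator.

Exact maximum likelihood is the benchmark against which other estimators of ARMA and VARMA models are judged. For a long time the constraints of causality and invertibility were an obstacle to computing it in the vector case. Roy, McElroy and Linton \cite{rml} removed the obstacle by describing the whole causal invertible region through unconstrained parameters; related descriptions are given in \cite{ak,heaps}. Their aim was to obtain better estimates and forecasts, and they supported it with simulations of small autoregressions. Whether the constrained maximum is a good estimator for a large model with a moving average part is a separate question.

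The classical theory answers it for a fixed model as the sample size tends to infinity. The estimator is consistent, and it is efficient at identified points \cite{dh,rc,potscher,hd}. Likelihood ratios of overfitted models of fixed order are known to have nonstandard limiting behavior \cite{hannan,veres}. Recent error bounds for related estimators assume a compact parameter set: see \cite{szp} for the prediction error method and \cite{pe} for regularized VARMA fits in fixed dimension. These results do not say how the required sample size grows with the size of the model when the whole region is searched. There is empirical evidence that exact likelihood fits near the boundary forecast poorly \cite{digangi}. Exponential lower bounds are known for recovering the parameters of weakly excited linear systems \cite{tp}, but those bounds hold for all estimators and reflect a lack of information in the data.

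We begin with existence. Deistler and P\"otscher \cite{dp} showed that a nondegeneracy condition on the data ensures that the likelihood has a maximum over an enlarged parameter space. Theorem~\ref{thm:threshold} gives the exact sample size at which the likelihood becomes bounded. Its sufficiency half is an argument of their kind. The new half is that almost every shorter sample has an unbounded likelihood. The threshold is quadratic in the dimension as soon as a moving average term is present.

Our main results are in Section~4. If the model has $d$ more states than the process needs, these states carry about $2md$ parameters. We show that they can raise the log likelihood by a multiple of $md^2$. They do so by making the fitted variance exponentially small in about $md$ directions that are chosen, after seeing the data, to be nearly orthogonal to the data. We then show that only an exponentially ill conditioned model can gain so much, and that every such model forecasts badly. An upper bound shows that the resulting sample complexity is nearly sharp. Section~5 gives a penalized estimator that is free of the problem. All proofs are in the Appendix.

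\section{Likelihood of a Causal Invertible VARMA Process}

This section fixes the model and the measures of forecast accuracy.

\subsection{Background}

An $m$-variate VARMA$(p,q)$ process satisfies $\Phi(B)X_t=\Theta(B)\varepsilon_t$. Here $B$ is the backshift operator, the $\varepsilon_t$ are independent $N(0,\Sigma)$, and
\[
\Phi(z)=I-\Phi_1z-\cdots-\Phi_pz^p,\qquad \Theta(z)=I+\Theta_1z+\cdots+\Theta_qz^q .
\]
The causal invertible region $\Par$ consists of all $\theta=(\Phi,\Theta,\Sigma)$ such that $\Sigma$ is positive definite and $\det\Phi(z)\det\Theta(z)\ne0$ for $|z|\le1$. Put
\[
k=(p+q)m^2+\binom{m+1}{2},\qquad D=m\max(p,q).
\]
The number of parameters is $k$. The \emph{degree} of a rational matrix $\Psi(z)$ that is finite at $0$ is its McMillan degree, the smallest size of $A$ in a representation $\Psi(z)=\Psi_0+zL(I-zA)^{-1}E$. For polynomials the word keeps its usual meaning. The transfer function $\Phi^{-1}\Theta$ has degree at most $D$. The \emph{Hankel rank} of a stationary process with autocovariances $\Gamma(h)$ is the rank of the block matrix $(\Gamma(i+j-1))_{i,j\ge1}$. It is subadditive over sums of independent processes.

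Norms are Euclidean or operator norms, inequalities between symmetric matrices refer to the Loewner order, and $\int$ is the average over the unit circle. The spectral density is $f_\theta=\Phi^{-1}\Theta\Sigma(\Phi^{-1}\Theta)^*$. We identify a stacked vector $x=(x_0,\ldots,x_{N-1})$ with the column polynomial $x(z)=\sum x_tz^t$, and a linear functional $x\mapsto a(B)x_{N-1}$ with the row polynomial $a(z)$ of degree less than $N$. If $G$ is the covariance matrix of $N$ consecutive values of a process with spectral density $g$, then
\begin{equation}\label{eq:spec}
\text{the variance of $a$ is }\int aga^*,\qquad x'G^{-1}x\le\int x^*g^{-1}x .
\end{equation}
The inequality follows from the variance formula and the Cauchy--Schwarz inequality.

\subsection{Estimation and Forecast Risk}

Let $X=(X_1,\ldots,X_n)$ be the stacked sample and $\Gamma_\theta$ its block Toeplitz covariance matrix under $\theta$. Up to a constant, the exact log likelihood is
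\[
\ell(\theta)=-\tfrac12\log\det\Gamma_\theta-\tfrac12X'\Gamma_\theta^{-1}X .
\]
Since $\Par$ is open, the supremum need not be attained. We therefore state results for all $\theta$ whose likelihood is high enough.

In Sections~4 and~5 the data come from $X_t=\Psi(B)Z_t$, where the $Z_t$ are independent $N(0,I_m)$ and $\Psi$ is rational. We call the process \emph{$\kappa$-regular} if $\Psi$ and $\Psi^{-1}$ are analytic and of norm at most $\kappa$ on the disc $|z|\le e^{1/\kappa}$. Such a process is well away from the causal and invertible boundaries. Standard white noise is $1$-regular. We write $\Gamma_*$ and $\ell_*$ for the true covariance matrix and log likelihood, so that $\kappa^{-2}I\le\Gamma_*\le\kappa^2I$. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$ and may change from line to line.

Let $Y$ be an independent copy of $X$. Let $\hat Y_t(\theta)$ and $\hat Y_t^*$ be the best forecasts of $Y_t$ from $Y_1,\ldots,Y_{t-1}$, computed under $\theta$ and under the true law. We use the two risks
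\[
\MS(\theta)=\frac1n\sum_{t=1}^n\E\|\hat Y_t(\theta)-\hat Y_t^*\|^2,\qquad
\KL(\theta)=\frac1n\,\mathrm{KL}\bigl(N(0,\Gamma_*)\,\|\,N(0,\Gamma_\theta)\bigr).
\]
The first is the excess mean squared error of the point forecasts. The second is the excess logarithmic loss of the forecast densities. In a regular parametric model both are asymptotically of order $k/n$ at the maximum likelihood estimator.

\section{Shortest Series with a Bounded Likelihood}

We start with the most basic requirement on the estimator, which involves no assumption about the true process.

\begin{thm}\label{thm:threshold}
Let $m\ge2$, $p,q\ge0$ and
\[
n_0=(m+1)\{p+(m-1)q\}+m .
\]
If $n\ge n_0$, then $\sup_{\Par}\ell<\infty$ for Lebesgue almost every $X\in\R^{mn}$. If $n<n_0$, then $\sup_{\Par}\ell=\infty$ for almost every $X$.
\end{thm}

The first assertion also holds for $m=1$, with the same proof. Each autoregressive lag costs $m+1$ observations, and each moving average lag costs $m^2-1$. Table~\ref{tab} shows that the threshold exceeds the length of many series met in practice. With sixty years of quarterly data, a VARMA$(1,1)$ model for fifteen variables has an unbounded likelihood.

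\begin{table}[ht]
\centering
\caption{The threshold $n_0$. The first three models have the same number of parameters.}\label{tab}
\medskip
\begin{tabular}{lrrrrr}
\hline
$m$ & 3 & 7 & 10 & 20 & 40\\
\hline
VAR(2) & 11 & 23 & 32 & 62 & 122\\
VARMA(1,1) & 15 & 63 & 120 & 440 & 1680\\
VMA(2) & 19 & 103 & 208 & 818 & 3238\\
VARMA(4,4) & 51 & 231 & 450 & 1700 & 6600\\
\hline
\end{tabular}
\end{table}

Below the threshold, the data satisfy an exact linear recurrence, and a model with a nearly singular $\Sigma$ can reproduce it. Above the threshold this is impossible. However, the part of the data that lies in a narrow frequency band behaves like a short series, however large $n$ is. The next section exploits this.

\section{Maximum Likelihood for Causal Invertible VARMA$(p,q)$}

\subsection{Overfitting white noise}

The following proposition is the central construction. It finds a stationary model that treats a white noise sample as typical, although the model has many exponentially small variances.

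\begin{proposition}\label{prop:notch}
There are absolute constants $c_1\in(0,1)$ and $C$ with the following property. Let $m\ge1$, $d\ge C$, $md\le N\le e^{d/4}$ and $1\le t\le d$, and let $Z$ be standard normal in $\R^{mN}$. With probability at least $1-Ce^{-c_1t}$ there is an $m$-variate stationary process of Hankel rank at most $d$ whose covariance matrix $G$ over $N$ consecutive times is nonsingular and satisfies:
\begin{enumerate}
\item[(i)] $Z'G^{-1}Z\le\|Z\|^2+Ctd$;
\item[(ii)] at least $c_1md$ eigenvalues of $G$ are at most $e^{-c_1d}$;
\item[(iii)] $G\le I+F$, where $F\ge0$ has rank at most $d$ and trace at most $Nd$.
\end{enumerate}
\end{proposition}

Two constructions are needed. For large $m$, the spectral density has a deep notch near frequency zero, in a direction that rotates with the frequency and stays nearly orthogonal to the Fourier transform of the data. In the scalar case there is no direction to rotate. There we remove a band from the spectrum and represent the data in that band by sinusoids. By moving the sinusoids off the Fourier frequencies, we show that a fixed proportion of them can be omitted.

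\subsection{An exponential lower bound}

We say that the model has \emph{$d$ spare states} if the degree of $\Psi$ is at most $m\min(p,q)-d$. If a VARMA$(p,p)$ model is fitted to a VARMA$(p_0,p_0)$ process, one can take $d=m(p-p_0)$. Spare states also occur when the orders are correct. For a VARMA$(1,1)$ process in which $[\Phi_1\ \Theta_1]$ has rank $r$, one can take $d=m-r$.

\begin{thm}\label{thm:gain}
Let the process be $\kappa$-regular and let the model have $d\ge1$ spare states. There is $c_0=c_0(\kappa)>0$ such that, if $md\le n\le e^{cd}$, then with probability at least $1-Ce^{-cd}$,
\[
\sup_{\theta\in\Par}\ell(\theta)\ge\ell_*+2c_0\,md^2 .
\]
\end{thm}

On this event, the inequality
\begin{equation}\label{eq:high}
\ell(\theta)\ge\ell_*+c_0\,md^2
\end{equation}
holds for every $\theta$ whose log likelihood is within $c_0md^2$ of the supremum. It also holds eventually along every maximizing sequence. The next theorem shows that all these parameters forecast badly.

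\begin{thm}\label{thm:lower}
Let the process be $\kappa$-regular, let the model have $d\ge1$ spare states, and put $\Delta=md^2/k$. If $md\le n\le e^{c\Delta}$, then with probability at least $1-Ce^{-cd}$ every $\theta\in\Par$ that satisfies \eqref{eq:high} has
\[
\KL(\theta)\ge e^{c\Delta}.
\]
If in addition $n\ge CkD/\Delta$, then on the same event every such $\theta$ has $\MS(\theta)\ge e^{c\Delta}$.
\end{thm}

When $p=q$ and $d=\lceil mp/2\rceil$, we have $k\le3pm^2$ and $\Delta\ge D/12$. The two theorems then give the following.

\begin{corollary}\label{cor:main}
Let $m,p\ge1$, and let a VARMA$(p,p)$ model be fitted to a $\kappa$-regular process of degree at most $mp/2$. Suppose that $Cpm^2\le n\le e^{cmp}$. With probability at least $1-Ce^{-cmp}$, every $\theta\in\Par$ with $\ell(\theta)\ge\sup_{\Par}\ell-c\,m^3p^2$ satisfies
\[
\MS(\theta)\ge e^{cmp}\qquad\text{and}\qquad\KL(\theta)\ge e^{cmp}.
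\]
\end{corollary}

Thus exact maximum likelihood needs $e^{cm}$ observations for a VARMA$(1,1)$ model and $e^{cp}$ observations for a scalar ARMA$(p,p)$ model. For comparison, always forecasting zero has excess error at most $m\kappa^2$. Choosing the order by an information criterion does not give protection.

\begin{corollary}\label{cor:bic}
Let the data be standard white noise and let $Cpm^2\le n\le e^{cmp}$. With probability at least $1-Ce^{-cmp}-1/n$, both AIC and BIC, computed from the supremum of the exact likelihood, prefer the order $(p,p)$ to the true order $(0,0)$.
\end{corollary}

\subsection{A nearly matching upper bound}

No stability margin or compactness is imposed on the fitted model in the next result, and the true parameter need not be identified.

\begin{thm}\label{thm:upper}
Let $p+q\ge1$, let the process be $\kappa$-regular and belong to the model, and let $n\ge Ck$. With probability at least $1-1/n$, every $\theta\in\Par$ with $\ell(\theta)\ge\ell_*-1$ satisfies
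\[
\ell(\theta)-\ell_*\le Ck(\log n+D\log k),\qquad \KL(\theta)\le\frac{(k\log n)^{CD}}{n}.
\]
\end{thm}

\begin{remark}
The second bound is at most $n^{-1/2}$ once $\log n\ge CD\log k$. For a VARMA$(p,p)$ model and white noise, the sample size from which the Kullback--Leibler risk stays small therefore lies between $e^{cmp}$ and $e^{Cmp\log(2mp)}$. In the range of Corollary~\ref{cor:main}, the maximized log likelihood ratio lies between $cm^3p^2$ and $Cm^3p^2\log(2mp)$ with high probability. The chi-squared approximation would predict the order $m^2p$.
\end{remark}

\section{Penalized Likelihood}

The proof of Theorem~\ref{thm:lower} traces the failure to the size of $\|\Gamma_\theta^{-1}\|$, which causality and invertibility do not control. This suggests the criterion
\[
\ell_{\rm pen}(\theta)=\ell(\theta)-k\log(nk)\,\bigl(\|\Gamma_\theta\|+\|\Gamma_\theta^{-1}\|\bigr),\qquad n\ge2 .
\]
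It is bounded above for every sample, because $\ell(\theta)\le\frac12mn\log\|\Gamma_\theta^{-1}\|$. It does not involve $\kappa$, and it can be written in the unconstrained parameters of \cite{rml}.

\begin{thm}\label{thm:pen}
Let the process be $\kappa$-regular and belong to the model, and let $n\ge2$. With probability at least $1-1/n$, every $\theta\in\Par$ with $\ell_{\rm pen}(\theta)\ge\sup_{\Par}\ell_{\rm pen}-1$ satisfies
\[
\MS(\theta)+\KL(\theta)\le\frac{Ck\log(nk)}{n}.
\]
\end{thm}

A sample size of order $k\log k$ therefore suffices for this estimator. For the processes of Corollary~\ref{cor:main} that belong to the model, it improves on maximum likelihood by an exponential factor.

\section{Discussion}

Enforcing causality and invertibility does not by itself make the exact likelihood a reliable criterion. The region $\Par$ contains models that are stable but exponentially ill conditioned, and when many states are spare the likelihood prefers them. This bears on the choice between maximizing and averaging the likelihood, both of which are proposed in \cite{rml}. By the standard redundancy bound for mixtures (see \cite{cb}), the Bayes forecast densities have excess logarithmic loss $O(k\log n/n)$ whenever the prior gives mass $n^{-Ck}$ to $\{\KL\le1/n\}$. Such a Bayes procedure escapes the failure, as the penalized estimator does.

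The results have limits. Theorem~\ref{thm:threshold} is exact, but the constants $c$ in Section~4 are very small, and the proofs do not show at what model size the effect becomes visible. The lower bounds concern the global supremum. A local search from a consistent starting value may stop at a harmless local maximum. They also use spare states, and we make no claim of failure at strongly identified parameters. Finally, we do not know whether the factor $\log(mp)$ in the upper exponent is needed, and we have not studied the cost of maximizing $\ell_{\rm pen}$.

\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $\delta=p+(m-1)q$, so that $n_0-\delta=m(\delta+1)$.

\emph{Boundedness.} Let $n\ge n_0$. Form the matrix whose columns are the stacked vectors $(X_t,\ldots,X_{t-\delta})$ for $\delta<t\le n$. If the $i$th series equals $1$ at time $i(\delta+1)$ and $0$ otherwise, the rows of this matrix are distinct unit vectors. So for almost every $X$ it has full row rank, with smallest singular value $\sigma>0$.

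Given $\theta$, let $\lambda$ be the smallest eigenvalue of $\Sigma$ and $e$ a unit eigenvector for it. The row polynomial $w=e'(\adj\Theta)\Phi$ has degree at most $\delta$ and constant term $e'$. Hence $(w(B)X_t)^2\ge\sigma^2/n$ for some $t$ with $\delta<t\le n$. Under $\theta$ we have $w(B)X_t=\det\Theta(B)\,e'\varepsilon_t$. Invertibility gives $|\det\Theta|\le2^{mq}$ on the circle, so the variance is at most $4^{mq}\lambda$. Every one-step prediction error covariance is at least $\Sigma$, so $\det\Gamma_\theta\ge\lambda^{mn}$. Thus
\[
2\ell(\theta)\le-mn\log\lambda-\frac{\sigma^2}{n4^{mq}\lambda},
\]
which is bounded over $\lambda>0$.

\emph{Unboundedness.} Let $n<n_0$. Raise the orders one step at a time from $(0,0)$ to $(p,q)$, and stop at the first submodel whose threshold exceeds $n$. Each step raises $\delta$ by at most $m-1$, and each threshold is at least the corresponding $\delta+m$. So that submodel has $\delta<n$, and we may assume $\delta<n<n_0$.

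Call a row polynomial $w$ of degree exactly $\delta$ \emph{good} if its entries have no common complex zero and $w\Phi^{-1}M=0$ for some $\Phi$ and $M$ of the following kind. The polynomial $\Phi$ has degree at most $p$, $\Phi(0)=I$ and $\det\Phi\equiv1$. The polynomial $M$ is $m\times(m-1)$, has degree at most $q$, and has rank $m-1$ over the rational functions. We claim that every $w$ outside a proper algebraic set is good.

Suppose that $w$ has degree $j+1$ and that its coefficients $w_j,w_{j+1}$ are linearly independent. Let $y$ be the shortest column with $w_jy=1$ and $w_{j+1}y=0$, and put $A=-yw_{j+1}$. Then $A^2=0$, the polynomial $v=w(I+zA)$ has degree at most $j$, and $w=v(I-zA)$. The rational map $w\mapsto v$ has dense image, as one sees by letting $w_{j+1}\to0$ orthogonally to $w_j$. After $p$ such steps we have $w=v\Phi$ with $\Phi$ as required and $\deg v\le(m-1)q$. A condition that holds for generic $v$ then holds for generic $w$.

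The map $\mu\mapsto v\mu$, from columns of degree at most $q$ to scalar polynomials of degree at most $mq$, has a kernel of dimension at least $m-1$. For generic $v$ it is injective on columns of degree less than $q$, since this is so for $v=(1,z^q,\ldots,z^{(m-1)q})$. Hence $m-1$ independent kernel elements have independent coefficients of $z^q$, and they form a suitable $M$. Since $m\ge2$, the entries of a generic $w$ have no common zero. The claim follows.

Next, almost every $X$ admits a good $w$ with
\begin{equation}\label{eq:rec}
w(B)X_t=0,\qquad\delta<t\le n .
\end{equation}
By Fubini's theorem it suffices to treat $n=n_0-1$. There are then $m(\delta+1)-1$ equations, so every $X$ admits a solution $w$ of unit norm. For fixed $w\ne0$ the equations are linearly independent in $X$, because $bw\ne0$ for every scalar polynomial $b\ne0$. Goodness is scale invariant, so the unit vectors $w$ that are not good lie in an algebraic set of dimension less than $m(\delta+1)-1$. The corresponding pairs $(w,X)$ lie in an algebraic set of dimension less than $mn$, whose projection to $\R^{mn}$ is null.

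Fix such $X$ and $w$. By the matrix Fej\'er--Riesz theorem, $\Phi^{-1}(MM^*+\epsilon I)(\Phi^{-1})^*$ is the spectral density of a member of $\Par$ for each $\epsilon>0$. Its covariance matrix is $\Gamma^{(0)}+\epsilon\Gamma^{(1)}$ with $\Gamma^{(1)}>0$. By \eqref{eq:spec}, the kernel of $\Gamma^{(0)}$ consists of the rows $a$ of degree less than $n$ with $a\Phi^{-1}M=0$. It contains $w$. Each such $a$ equals $bw$ with $b$ rational. As the entries of $w$ have no common zero, $b$ is a polynomial, of degree less than $n-\delta$. By \eqref{eq:rec}, $a$ annihilates $X$. Hence $X$ lies in the range of the singular matrix $\Gamma^{(0)}$. As $\epsilon\to0$, the quadratic form in $\ell$ stays bounded and the determinant tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notch}]
All constants in this proof are absolute, and $d$ is large. Put $z_\nu=e^{2\pi i\nu/N}$. For a polynomial $a$ of degree less than $N$,
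\begin{equation}\label{eq:parseval}
\|a\|^2=\int\|a(z)\|^2=\frac1N\sum_{\nu=0}^{N-1}\|a(z_\nu)\|^2 .
\end{equation}
We work on the event $\|Z\|^2\le2mN$, which has probability at least $1-e^{-cd}$.

\medskip\noindent\textbf{Case 1: $m\ge10^6$.}
Put $s=\lfloor d/2\rfloor$ and $R=ms/N\le1/2$. A row polynomial of degree at most $s$ has more than $ms$ coefficients. So there is a nonzero real one, $w$, such that $(1-z)^{ms}$ divides $w(z)Z(z)$. Normalize it by $\max_{|z-1|=R}\|w(z)\|=1$, and define
\[
\chi(z)=e^{3s}\Bigl(\frac{1-z}{R}\Bigr)^{2s},\qquad
g=\Bigl(I+\frac{w^*w}{|\chi|^2}\Bigr)^{-1}=I-\frac{w^*w}{|\chi|^2+\|w(z)\|^2}.
\]
Let $G$ be the covariance matrix for the spectral density $g$. Since $0<g\le I$ almost everywhere, $G$ is nonsingular and (iii) holds with $F=0$.

Factoring the last denominator by the Fej\'er--Riesz theorem gives $g=I-u^*u$. Here $u$ is a rational row of degree at most $2s$. It is analytic on the closed disc, since it is bounded on the circle. Write $u_h=LA^{h-1}E$ for its coefficients with $h\ge1$. The $h$th Fourier coefficient of $u^*u$ is $(\sum_{i\ge0}u_i'LA^i)A^{h-1}E$. So the Hankel rank is at most $2s\le d$.

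\emph{Property (i).} Let $|z|=1$ and $\zeta=|1-z|/R$. The maximum principle gives $\|w(z)\|\le\max(1,\zeta)^s$. For $\zeta\ge1/e$ it follows that
\begin{equation}\label{eq:small}
|w(z)Z(z)/\chi(z)|\le e^{-s}\sqrt N\,\|Z\| .
\end{equation}
On the circle $|z-1|=R$ we have $|w(z)Z(z)|\le(1+R)^N\sqrt N\|Z\|\le e^{ms}\sqrt N\|Z\|$. By Schwarz's lemma, $|w(z)Z(z)|\le(e\zeta)^{ms}\sqrt N\|Z\|$ inside it. This gives \eqref{eq:small} for $\zeta<1/e$ as well. By \eqref{eq:spec} and $m\le N\le e^{d/4}$,
\[
Z'G^{-1}Z\le\|Z\|^2+e^{-2s}N\|Z\|^2\le\|Z\|^2+C .
\]

\emph{Property (ii).} Put $\eta=10^{-4}$ and $h=\lfloor\eta m/(8\pi)\rfloor\ge2$. The nodes $z_\nu$ with $1\le\nu\le2h(s+1)$ satisfy $|1-z_\nu|\le\eta R$. Call such a node \emph{large} if $\|w(z_\nu)\|\ge(\eta/140)^s$. Take any $s+1$ of these nodes whose indices are congruent modulo $h$. The $i$th and $j$th of them are at least $4h|i-j|/N\ge|i-j|\eta R/(4\pi s)$ apart. On $|z-1|=R$, the absolute values of their Lagrange polynomials therefore sum to at most
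\[
\sum_{i=0}^s\frac{(8\pi s/\eta)^s}{i!\,(s-i)!}\le\Bigl(\frac{16\pi e}{\eta}\Bigr)^s<\Bigl(\frac{140}\eta\Bigr)^s .
\]
By the normalization of $w$, one of the $s+1$ nodes is large. Each residue class has $2(s+1)$ nodes, so at least $hs$ nodes are large.

Consider the real scalar polynomials $b$ of degree less than $N-2s$ that vanish at every $N$th root of unity other than the large nodes and their conjugates. They form a space of dimension at least $2hs-2s\ge cmd$. Since $wgw^*\le|\chi|^2$, \eqref{eq:parseval} gives
\[
\|bw\|^2\ge(\eta/140)^{2s}\|b\|^2,\qquad
\int(bw)g(bw)^*\le\|b\chi\|^2\le e^{6s}\eta^{4s}\|b\|^2 .
\]
The Rayleigh quotient of $G$ at $bw$ is thus at most $(140e^3\eta)^{2s}\le e^{-2s}$. This proves (ii).

\medskip\noindent\textbf{Case 2: $m<10^6$.}
It suffices to treat $m=1$, since the other coordinates can be left as independent white noise. Put
\[
M=\lfloor d/10\rfloor,\quad u(\omega)=\frac N{2\pi}\cos\omega,\quad u_\nu=u\Bigl(\frac{2\pi\nu}N\Bigr),\quad
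\mathcal N=\{0<\nu<N/2:|u_\nu|\le M\}.
\]
Consecutive nodes $u_\nu$ in this band are between $1/2$ and $1$ apart, so $2|\mathcal N|\le d$. For $x\ge1$, at most $Cx$ indices $\nu$ modulo $N$ have $|u_\nu|\le x$. For $\nu\in\mathcal N$ define $\gamma_\nu\in\R^2$ by
\[
N^{-1/2}Z(z_\nu)=(1,z_\nu^{-1})\gamma_\nu .
\]
The $\gamma_\nu$ are independent centered Gaussian vectors with covariance matrices between $cI$ and $CI$. Let $\Pi$ be the orthogonal projection of $\R^N$ onto the Fourier components with $|u_\nu|>M$.

\emph{Step 1: interpolation with few real poles.} We use the barycentric form of rational interpolation \cite{aa}. In the range $|u_\nu|\le M/2$ choose at least $M/(2L)$ blocks $\{\nu,\ldots,\nu+5\}$ whose first indices are $L$ apart. Call a block \emph{lucky} if its vectors $\gamma_\nu,\ldots,\gamma_{\nu+5}$ are within $\tau$ of $0,e_1,e_1,e_2,e_2,0$ respectively, where $e_1,e_2$ is the standard basis. The large constant $L$ and the small constant $\tau$ are fixed below. Let $\mathcal J$ be the set of first indices of lucky blocks. Blocks are lucky independently, with probability bounded below. So $|\mathcal J|\ge c_2M$ with probability at least $1-e^{-cd}$, for a constant $c_2\in(0,1)$.

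We seek real weights $\alpha_i$, indexed by the last five members of all lucky blocks, such that for every $\nu\in\mathcal J$,
\begin{equation}\label{eq:loewner}
\sum_{i=\nu+1}^{\nu+5}\alpha_i=0,\qquad
\sum_{i=\nu+1}^{\nu+5}\alpha_i\gamma_i=0,\qquad
\sum_{\text{all }i}\alpha_i\frac{\gamma_\nu-\gamma_i}{u_\nu-u_i}=-\gamma_\nu .
\end{equation}
These are five real equations for each block. The $5\times5$ matrix that acts on the block's own weights is invertible at the exact pattern $0,e_1,e_1,e_2,e_2,0$. Indeed, a null vector satisfies
\[
\alpha_{\nu+1}+\alpha_{\nu+2}=0,\qquad
\frac{\alpha_{\nu+1}}{u_\nu-u_{\nu+1}}+\frac{\alpha_{\nu+2}}{u_\nu-u_{\nu+2}}=0,
\]
so these two weights vanish. The next two vanish in the same way, and then so does the fifth. By compactness of the possible spacings, the inverses are uniformly bounded for all small $\tau$.

On the subspace defined by the first two conditions in \eqref{eq:loewner}, a block at distance $x$ contributes at most $C\|\alpha\|_\infty/x^2$ to the third, because the terms of order $1/x$ cancel. All other blocks together contribute at most $C\|\alpha\|_\infty/L^2$. For large $L$, solving each block with the other blocks held fixed is therefore a contraction of this subspace. Hence \eqref{eq:loewner} has a solution with $\|\alpha\|_\infty\le C\tau$.

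Let $\mathcal I=\{i:\alpha_i\ne0\}$ and define
\[
\rho(u)=1+\sum_{i\in\mathcal I}\frac{\alpha_i}{u-u_i},\qquad
r(u)=\frac1{\rho(u)}\sum_{i\in\mathcal I}\frac{\alpha_i\gamma_i}{u-u_i}.
\]
Let $u$ be complex and at distance at least $1/8$ from every $u_i$ with $i\in\mathcal I$. The same cancellation bounds each of the two sums by $C\tau\sum_{\nu\in\mathcal J}(1+|u-u_\nu|)^{-2}$. We fix $\tau$ so that this is at most $1/2$. Then $\|r(u)\|\le1$ at all such $u$, and
\begin{equation}\label{eq:tail}
\|r(u)\|\le CM/u^2\qquad\text{for real $u$ with }|u|>M .
\end{equation}
By the argument principle, $\rho$ has exactly one zero $\tilde u_i$ in each disc $|u-u_i|<1/8$, and no other zeros. Each $\tilde u_i$ is real by symmetry and is not a node. Hence
\[
r(u)=\sum_{i\in\mathcal I}\frac{R_i}{u-\tilde u_i},\qquad R_i\in\R^2 .
\]
The definition of $r$ gives $r(u_i)=\gamma_i$ for $i\in\mathcal I$. The third equation in \eqref{eq:loewner} gives $r(u_\nu)=\gamma_\nu$ for $\nu\in\mathcal J$. Thus $|\mathcal I|$ real poles interpolate $|\mathcal I|+|\mathcal J|$ data points.

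Integrating over $|u-u_i|=1/4$ gives $\|R_i\|\le1/4$. The maximum principle for $r(u)-R_i/(u-\tilde u_i)$ on that disc gives $\|R_i\|/|u_i-\tilde u_i|\le\|\gamma_i\|+3$. Consequently $\|R_i\|/|u_\nu-\tilde u_i|\le C$ for all $\nu$.

\emph{Step 2: sinusoids.} A real sinusoid $y_t$ of frequency $\tilde\omega$, observed for $0\le t<N$, satisfies
\[
(1-2z\cos\tilde\omega+z^2)\,y(z)=(y_0-y_N)+(y_{N-1}-y_{-1})z\qquad\text{when }z^N=1 .
\]
If $e^{iN\tilde\omega}\ne1$, the two coefficients on the right can be prescribed freely. So for each $i\in\mathcal I$ there is a sinusoid, with $u(\tilde\omega)=\tilde u_i$, such that
\[
N^{-1/2}y(z_\nu)=(1,z_\nu^{-1})\frac{R_i}{u_\nu-\tilde u_i}\qquad\text{for all }\nu .
\]
Its squared norm is at most $CN$ and its frequency is bounded away from $0$ and $\pi$, so its amplitude is at most $C$.

The sum of these sinusoids has the same Fourier coefficients as $Z$ on $\mathcal I\cup\mathcal J$. For each remaining $\nu\in\mathcal N$, add a sinusoid of frequency $2\pi\nu/N$ that corrects the coefficients at $\pm\nu$. The squared amplitudes of these corrections sum to at most $C(\|Z\|^2+d)/N\le C$. From now on $y$ denotes the total. It is a sum of $|\mathcal N|-|\mathcal J|$ sinusoids whose squared amplitudes sum to at most $Cd$. By construction and \eqref{eq:tail},
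\begin{equation}\label{eq:y}
Z-y=\Pi(Z-y),\qquad\|\Pi y\|\le C .
\end{equation}
Moreover $y$ depends only on the $\gamma_\nu$, so it is independent of $\Pi Z$.

\emph{Step 3: the process.} Put $j=\lfloor c_2M/4\rfloor$ and take the Butterworth notch
\[
g_0(\omega)=\bigl\{1+(M/u(\omega))^{2j}\bigr\}^{-1},
\]
with covariance matrix $0<G_0\le I$. For each frequency $\omega$ used in $y$, add an independent term $\xi\cos\omega t+\xi'\sin\omega t$ with $\xi,\xi'$ independent standard normal. The resulting stationary process has Hankel rank at most $2j+2(|\mathcal N|-|\mathcal J|)\le d$. Its covariance matrix $G=G_0+F$ satisfies (iii).

\emph{Step 4: property (i).} For a matrix $T$ of full row rank,
\begin{equation}\label{eq:minnorm}
x'(TT')^{-1}x=\min\{\|v\|^2:Tv=x\}.
\end{equation}
Representing $y$ by the sinusoidal terms, we get $Z'G^{-1}Z\le(Z-y)'G_0^{-1}(Z-y)+Cd$. Put $A=\Pi(G_0^{-1}-I)\Pi\ge0$. We claim that $\tr A\le Cd$.

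Regard $u$ as $N(z+z^{-1})/(4\pi)$, and let $a_1,\ldots,a_{2j}$ be the zeros of $u^{2j}+M^{2j}$ in the unit disc. They satisfy
\[
\sinh\log\frac1{|a_l|}\ge\Bigl|\operatorname{Im}\frac{a_l+a_l^{-1}}2\Bigr|\ge\frac{2\pi M}N\sin\frac\pi{2j}\ge\frac{2\pi}N,
\]
so $|a_l|^N\le1/e$. We have $g_0=|h|^2$, where $h$ is a constant multiple of $(1+z^2)^j/\prod_l(1-\bar a_lz)$. If $b$ is a polynomial of degree less than $N$, then $bh$ lies in $H^2\ominus z^N\mathcal BH^2$, where $\mathcal B$ is the Blaschke product with zeros $a_l$. On the circle, the reproducing kernel of this space has diagonal $N+S(z)$, where $S(z)=\sum_l(1-|a_l|^2)/|z-a_l|^2$. Hence the unit Fourier vector $v_\nu$ satisfies
\[
v_\nu^*G_0^{-1}v_\nu=\sup_b\frac{|b(z_\nu)|^2}{N\int|bh|^2}\le\Bigl(1+\frac{S(z_\nu)}N\Bigr)\Bigl(1+\frac{M^{2j}}{u_\nu^{2j}}\Bigr).
\]
The average of each Poisson kernel in $S$ over the $z_\nu$ is at most $(1+|a_l|^N)/(1-|a_l|^N)<3$. Summing over $|u_\nu|>M$ gives
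\[
\tr A\le12j+\sum_{|u_\nu|>M}M^2/u_\nu^2\le Cd,
\]
as claimed. By \eqref{eq:y},
\[
(Z-y)'G_0^{-1}(Z-y)\le\|Z\|^2+2|(\Pi Z)'\Pi y|+2Z'AZ+Cd .
\]
Given $y$, the inner product is centered normal with variance at most $C$. So it is at most $d$ in absolute value with probability at least $1-2e^{-cd}$. Also $\E\exp\{Z'AZ/(4\tr A)\}\le2$, so $Z'AZ\le t\tr A$ with probability at least $1-2e^{-t/4}$. This proves (i).

\emph{Step 5: property (ii).} Put $\eta=c_2/20$. At most $c_2M/4$ members of $\mathcal N$ have $|u_\nu|>(1-\eta)M$. Consider the real polynomials $b$ of degree less than $N-2j$ that vanish at every $z_\nu$ with $|u_\nu|>(1-\eta)M$, and at $e^{i\omega}$ for every frequency $\omega$ used in $y$. They form a space of dimension at least
\[
2(|\mathcal N|-c_2M/4)-2j-2(|\mathcal N|-|\mathcal J|)\ge c_2M .
\]
Such a $b$ annihilates the sinusoids, and $z^ju^jb$ is a polynomial of degree less than $N$. By \eqref{eq:parseval}, the variance of $b$ is
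\[
\int|b|^2g_0\le\int|b|^2(u/M)^{2j}\le(1-\eta)^{2j}\|b\|^2\le e^{-cd}\|b\|^2 .
\]
This proves (ii).
\end{proof}

The proof of Theorem~\ref{thm:gain} uses the following consequence of standard realization theory.

\begin{lemma}\label{lem:closure}
Let the process be $\kappa$-regular and let the model have $d\ge1$ spare states. If $U_t$ is stationary with Hankel rank at most $d$, then the autocovariances of $\Psi(B)U_t$ are limits of those of members of $\Par$.
\end{lemma}

\begin{proof}
Multiply the autocovariance of $U_t$ at lag $h$ by $\varrho^{|h|}$ and add $(1-\varrho)I$ at lag zero. This preserves the Hankel rank. Letting $\varrho\uparrow1$, we may assume that $U_t$ has a rational spectral density that is positive definite on the circle. Such a density equals $KK^*$, where $K$ is analytic and invertible on the closed disc and has degree equal to the Hankel rank \cite{hd,lp}.

Put $r=\min(p,q)$. Then $\Psi K$ has degree at most $mr$. It equals $W(z)=I+zL(I-zA)^{-1}E$ times a constant invertible matrix, where $A$ and $A-EL$ have spectral radius less than one. Pad the realization with zeros to size $mr$. After an arbitrarily small perturbation, the square matrix with block rows $L,LA,\ldots,LA^{r-1}$ is invertible. Define $\Phi$ by $LA^r=\sum_{j=1}^r\Phi_jLA^{r-j}$. Then $A$ is similar to the companion matrix of $\Phi$, and $\Theta=\Phi W$ is a polynomial of degree at most $r$. Finally, $\det\Phi(z)=\det(I-zA)$ and $\det\Theta(z)=\det(I-z(A-EL))$, so this model is causal and invertible.
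\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
We may assume that $d$ is large. Put $b=\lfloor c_1d/2\rfloor$, $N=n+b$ and $\beta=e^{-b/\kappa}$. Apply Proposition~\ref{prop:notch} to the true innovations $Z=(Z_{1-b},\ldots,Z_n)$ with $t=\epsilon d$, where $\epsilon=\epsilon(\kappa)$ is small. Add independent white noise of covariance $\beta I$ to the process it provides, and call the result $U_t$. Its Hankel rank is unchanged, and its covariance matrix is $G_\beta=G+\beta I$. Let $\Gamma_1$ be the covariance matrix of $n$ consecutive values of $\Psi(B)U_t$. By Lemma~\ref{lem:closure}, $\sup_{\Par}\ell$ is at least the log likelihood at $\Gamma_1$.

Let $T$ be the $mn\times mN$ matrix with $(TZ)_i=\sum_{j<i+b}\Psi_jZ_{i-j}$, and put $x=TZ$. We first compare the covariance matrices $TG_\beta T'$ and $TT'$ at the data $x$. By \eqref{eq:minnorm} and (i),
\[
x'(TG_\beta T')^{-1}x\le Z'G_\beta^{-1}Z\le\|Z\|^2+C\epsilon d^2 .
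\]
The difference $\|Z\|^2-x'(TT')^{-1}x$ is chi-squared with $mb$ degrees of freedom. So it is at most $Cmd$ with probability at least $1-e^{-d}$.

The ratio of the two determinants is $\det(VG_\beta V')$, where $V=(TT')^{-1/2}T$ has orthonormal rows. By (ii) and interlacing, at least $c_1md-mb\ge c_1md/2$ eigenvalues of $VG_\beta V'$ are at most $e^{-c_1d}+\beta$. By (iii), at most $d$ of them exceed $1+\beta$, and none exceeds $2+Nd$. Twice the log likelihood ratio is therefore at least
\[
c_3md^2-d\log(2+Nd)-mN\beta-C\epsilon d^2-Cmd,
\]
where $c_3=c_3(\kappa)>0$. This is at least $c_3md^2/2$ if $\epsilon$ and the constant in $n\le e^{cd}$ are small.

It remains to bound the effect of truncating the filter. The last $n$ block columns of $T$ form a triangular Toeplitz matrix whose inverse has norm at most $\kappa$. So $TT'\ge\kappa^{-2}I$ and $TG_\beta T'\ge\kappa^{-2}\beta I$. We have $\|\Psi_j\|\le\kappa e^{-j/\kappa}$ and, by (iii), $\E\|U_t\|^2\le2m+d\le3n$. Thus the omitted part of the filter has expected squared norm at most $Cn\beta^2$, for either input. It follows that $\Gamma_1$ and $\Gamma_*$ lie within factors $1\pm C\sqrt{n\beta}$ of $TG_\beta T'$ and $TT'$ respectively. By Markov's inequality, $\|X-x\|^2\le\beta^{3/2}$ with probability at least $1-Cn\beta^{1/2}$. Both quadratic forms above are at most $Cn^2$ when $\|Z\|^2\le2mN$. So each log likelihood changes by at most $Cn^3\beta^{1/4}\le1$, and the theorem follows.
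\end{proof}

The remaining proofs rest on two lemmas. Let $\lambda_i$ be the eigenvalues of $P_\theta=\Gamma_*^{1/2}\Gamma_\theta^{-1}\Gamma_*^{1/2}$, and put
\[
\Lambda_\theta=\max(1,\|P_\theta\|),\qquad H(\theta)=\sum_i\log\frac{1+\lambda_i}{2\sqrt{\lambda_i}} .
\]
Every term of $H$ is nonnegative. Comparing term by term gives
\begin{equation}\label{eq:KH}
n\KL(\theta)=\tfrac12\sum_i(\lambda_i-1-\log\lambda_i)\le C\Lambda_\theta H(\theta).
\end{equation}
The first lemma applies the Hellinger affinity argument of Barron and Cover \cite{bc}. The net is obtained by counting sign patterns, so that no bound on the coefficients is needed.

\begin{lemma}\label{lem:basic}
Let $n\ge2$. With probability at least $1-e^{-k}/n$, every $\theta\in\Par$ satisfies
\[
\ell(\theta)-\ell_*+H(\theta)\le Ck\log(nk\Lambda_\theta).
\]
\end{lemma}

\begin{proof}
The vector $\xi=\Gamma_*^{-1/2}X$ is standard normal, and the left side equals
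\[
Q(P_\theta)=\log\det\frac{I+P_\theta}2-\frac12\xi'(P_\theta-I)\xi .
\]
For fixed $P>0$ we have $\E e^{Q(P)/2}=1$. Also $|Q(P)-Q(\tilde P)|\le(mn+\|\xi\|^2)\|P-\tilde P\|$.

Write the model in companion form, with a transition matrix $A$ of size at most $2k$. The stationary variance solves a Stein equation with matrix $I-A\otimes A$, which is invertible on $\Par$. By Cramer's rule, the entries of $\Gamma_\theta$, and hence those of $P_\theta$, are ratios of polynomials in $\theta$ of degree at most $(nk)^C$. The denominator can be taken positive on $\Par$.

We use the following theorem \cite{warren,pr}: $s\ge k$ polynomials of degree at most $e$ in $k$ real variables take at most $(Cse/k)^k$ sign vectors in $\{-1,0,1\}^s$. Apply it to the comparisons of each entry of $P_\theta$ with each multiple of $(nk)^{-2}$ in $[-2^j,2^j]$. It shows that $\{\Lambda_\theta\le2^j\}$ has a nonrandom subset of size at most $(nk2^j)^{Ck}$ that approximates each of its matrices $P_\theta$ entrywise to within $(nk)^{-2}$.

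By Markov's inequality, $Q\le Ck\log(nk2^j)$ on this subset, except with probability $(nk2^j)^{-5k}$. On the event $\|\xi\|^2\le12nk$, which fails with probability at most $e^{-2nk}$, the approximation changes $Q$ by at most $13$. Summing the failure probabilities over $j\ge0$ completes the proof.
\end{proof}

The second lemma says that a VARMA covariance matrix with one very small eigenvalue must have many small eigenvalues. Its proof uses the rearrangement form of the John--Nirenberg inequality \cite{bds}, whose short derivation we include.

\begin{lemma}\label{lem:remez}
Let $D\ge1$ and $\theta\in\Par$. Suppose that $\Gamma_\theta$ has at most $J_0$ eigenvalues below $\tau$, and that $J=J_0+4D\le n/4$. Then
\[
\|\Gamma_\theta^{-1}\|\le\frac m\tau J^{CD},\qquad\|\Sigma^{-1}\|\le\frac m\tau\exp\Bigl(\frac{CDJ}n\Bigr).
\]
\end{lemma}

\begin{proof}
Put $W=\Sigma^{-1/2}(\adj\Theta)\Phi/\det\Theta$ and $\varphi=\log\tr W^*W=\log\tr f_\theta^{-1}$. Let $E_t=\{\varphi>t\}$ and $t_0=\log(m/\tau)$, and let $|\cdot|$ denote normalized arc length. The function $e^\varphi$ is a ratio of positive trigonometric polynomials of degree at most $D$. So $E_{t_0}$ has at most $2D$ components.

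The block circulant matrix with blocks $\sum_l\Gamma(i-j+ln)$ has as its eigenvalues those of $f_\theta$ at the $n$th roots of unity. We have $\Gamma(h)=LA^{h-1}E$ for $h\ge1$, with $A$ stable and of size at most $D$. The terms with $l\ge1$ sum to $LA^{i-1}(I-A^n)^{-1}A^{n-j}E$, a block matrix of rank at most $D$, and the terms with $l\le-1$ give its transpose. So the circulant has at most $J_0+2D$ eigenvalues below $\tau$. At each point of $E_{t_0}$, the matrix $f_\theta$ has an eigenvalue below $\tau$. Hence $E_{t_0}$ contains at most $J_0+2D$ of the $n$th roots of unity, and $|E_{t_0}|\le J/n\le1/4$.

The mean oscillation of $\log|z-a|$ on arcs of the circle is bounded uniformly in $a\in\mathbb C$. So that of $\varphi$ is at most $CD$. For $t\ge t_0$, cover $E_t$ by the maximal dyadic arcs $\mathcal A$ with $|E_t\cap\mathcal A|>|\mathcal A|/4$. Their total length is at most $4|E_t|$. By maximality, $\varphi\le t$ on at least half of each arc, so $\int_{\mathcal A}(\varphi-t)_+\le CD|\mathcal A|$. Therefore, with $b=CD$,
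\[
V(t):=\int(\varphi-t)_+\le b|E_t|,\qquad t\ge t_0 .
\]
Since $V'(t)=-|E_t|$ almost everywhere, $V(t_0+y)\le b(J/n)e^{-y/b}$ for $y\ge0$. Also $b|E_{t+b}|\le V(t)$. It follows that $|E_{t_1}|\le1/(2n)$ for $t_1=t_0+b\log(2eJ)$.

A row polynomial $a$ of degree less than $n$ and of unit norm has $\|a(z)\|^2\le n$. So at least half of $\int\|a(z)\|^2$ comes from outside $E_{t_1}$, where $f_\theta\ge e^{-t_1}I$. This gives $\Gamma_\theta\ge\frac12e^{-t_1}I$, which is the first bound. For the second, $\log\tr W^*W$ is subharmonic on the disc, so $\log\tr\Sigma^{-1}\le\int\varphi\le t_0+V(t_0)$.
\end{proof}

We record how the two lemmas combine. Work on the event of Lemma~\ref{lem:basic}, let $\ell(\theta)\ge\ell_*-1$, and write $\Lambda=\Lambda_\theta$. An eigenvalue of $P_\theta$ above $\sigma\ge16$ contributes at least $\frac14\log\sigma$ to $H(\theta)$. Since $\Gamma_*\ge\kappa^{-2}I$,
\begin{equation}\label{eq:count}
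\Gamma_\theta\text{ has at most }\frac{Ck\log(nk\Lambda)}{\log\sigma}\text{ eigenvalues below }\frac1{\kappa^2\sigma}.
\end{equation}
If $n\ge Ck$ and $\Lambda\ge nk$, we may take $\sigma=\Lambda^{1/2}$ and $J\le Ck$ in Lemma~\ref{lem:remez}. Since $\Lambda\le\kappa^2\|\Gamma_\theta^{-1}\|$, in that case
\begin{equation}\label{eq:both}
\Lambda\le k^{CD},\qquad\|\Sigma^{-1}\|\le Cm\Lambda^{1/2}\exp(CDk/n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $n\ge d\ge2$. Then $\Delta\ge(\log2)/c$, which is as large as we please when $c$ is small. In particular $k\le md^2\le n^2$. The event of Lemma~\ref{lem:basic} has probability at least $1-e^{-d}$. On it, \eqref{eq:high} gives $\log(nk\Lambda)\ge2c_4\Delta$ for some $c_4=c_4(\kappa)>0$. Since $nk\le e^{3c\Delta}$, for small $c$ we obtain
\[
\Lambda\ge e^{c_4\Delta}\ge nk .
\]
The formula in \eqref{eq:KH} now gives $\KL(\theta)\ge\Lambda/(4n)\ge e^{c\Delta}$.

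For the point forecasts, put $e_t=Y_t-\hat Y_t(\theta)$, and let $\Sigma_t\ge\Sigma$ be the covariance matrix that $\theta$ assigns to $e_t$. Then $Y'\Gamma_\theta^{-1}Y=\sum_te_t'\Sigma_t^{-1}e_t$. Taking expectations under the true law gives
\[
\Lambda\le\tr P_\theta\le\|\Sigma^{-1}\|\,n\{\MS(\theta)+m\kappa^2\}.
\]
Note that $\Delta\le d\le D$. If $n\ge CkD/\Delta$ with $C$ large, then \eqref{eq:both} applies and gives $\|\Sigma^{-1}\|\le Cm\Lambda^{3/4}$. Hence
\[
\MS(\theta)\ge\frac{\Lambda^{1/4}}{Cmn}-m\kappa^2\ge e^{c\Delta},
\]
because $m\le n\le e^{c\Delta}$ and $c$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bic}]
In the model of order $(0,0)$, each eigenvalue of $P_\theta$ has multiplicity at least $n$. So $H(\theta)\ge\frac n4\log\Lambda_\theta$ when $\Lambda_\theta\ge16$. Since $n\ge Cm^2$, Lemma~\ref{lem:basic} bounds the log likelihood of that model by $\ell_*+Cm^2\log n$. Theorem~\ref{thm:gain} with $d=mp$ shows that the larger model reaches $\ell_*+2c_0m^3p^2$. The penalties of either criterion differ by at most $Cpm^2\log n$. The result follows from $\log n\le cmp$ with $c$ small.
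\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Work on the event of Lemma~\ref{lem:basic}. By \eqref{eq:both}, $\Lambda\le\max(nk,k^{CD})$. The lemma then bounds both $\ell(\theta)-\ell_*$ and $H(\theta)$ by $Ck(\log n+D\log k)$. In view of \eqref{eq:KH}, it remains to show that $\Lambda\le(k\log n)^{CD}$ when $\Lambda<nk$. In that case \eqref{eq:count} with $\sigma=16$ allows $J=Ck\log n$ in Lemma~\ref{lem:remez}. If $J\le n/4$, that lemma gives the bound. Otherwise $\Lambda<nk\le Ck^2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pen}]
Put $S=\|\Gamma_\theta\|+\|\Gamma_\theta^{-1}\|\ge2$, so that $\Lambda_\theta\le\kappa^2S$. Comparing $\theta$ with the true parameter and using Lemma~\ref{lem:basic}, we get
\[
Sk\log(nk)+H(\theta)\le Ck\log(nk)+Ck\log S .
\]
Hence $S\le C$ and $H(\theta)\le Ck\log(nk)$. The bound on $\KL(\theta)$ follows from \eqref{eq:KH}. By the chain rule, $n\KL(\theta)$ is the sum of the expected divergences between the one-step forecast distributions. The fitted forecast covariances are at most $\|\Gamma_\theta\|I$. Keeping only the terms that involve the means gives $\MS(\theta)\le2\|\Gamma_\theta\|\KL(\theta)\le C\KL(\theta)$.
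\end{proof}

\end{document}
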